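# The exact reach of constrained annealing in pinning and copolymer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Giacomin proved that a positive annealed free energy cannot be brought down to zero by a bounded local Lagrange (Morita) multiplier. We sharpen this in two ways.

First, we find the regularity threshold for this obstruction. In dimension one it persists for multipliers whose dependence on the disorder at distance $r$ is $o(1/r)$. It fails at $O(1/r)$, where we construct a multiplier that gives the quenched free energy exactly.

Second, for pinning and copolymer models whose quenched free energy is zero and whose annealed free energy is positive, we show that the best bound of range $r$ equals $r^{-\kappa+o(1)}$, and we identify $\kappa$. This exponent decreases continuously from $\infty$ at the annealed critical point to $1$ at the quenched one.

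## 1. Introduction

### 1.1 The problem and previous results

Let $\omega=(\omega_n)_{n\in\mathbb Z^d}$ be i.i.d. with values in a measurable space $\Gamma$. Let $T^n$ denote the shifts, and put
$$\Lambda_N=\{0,\dots,N-1\}^d,\qquad S_NF=\sum_{n\in\Lambda_N}F\circ T^n .$$
Given partition functions $Z_N(\omega)>0$ and an integrable function $F$ with $\mathbb EF=0$, called a *multiplier*, the constrained annealed free energy is
$$\mathcal M(F)=\liminf_{N\to\infty}N^{-d}\log\mathbb E\big[Z_Ne^{S_NF}\big].$$
The annealed free energy is $f_a=\mathcal M(0)$. By Jensen's inequality, each $\mathcal M(F)$ is an upper bound for the quenched free energy $f=\lim N^{-d}\mathbb E\log Z_N$. The method is due to Morita [12]; see also [11, 13].

The Basic Hypothesis of Caravenna and Giacomin [4] implies
$$Z_N\ge e^{-o(N^d)},\quad\text{with a deterministic }o(N^d).\tag{H}$$
Under that hypothesis they proved the following.

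> **Theorem** ([4]). If $f_a>0$, then $\mathcal M(F)>0$ for every bounded local multiplier $F$.

Their proof uses the theory of absolutely summable Gibbs potentials and gives no quantitative bound. To my knowledge it has remained the strongest result on this question.

Two later developments are relevant.

* The regime $f=0<f_a$, where the theorem matters, is now known to occur in the standard models [14, 6, 8, 1]. In particular, for the pinning model with return law $K(n)\sim cn^{-1-\alpha}$ and $\alpha\ge1/2$, the quenched and annealed critical points differ at every positive disorder strength [1, Theorem 2.1].
* Cuneo [5] proved that every asymptotically additive sequence of continuous functions on a compact dynamical system is uniformly within $o(N)$ of the Birkhoff sums of a continuous function. When this applies to $\log Z_N$, it gives a continuous multiplier with $\mathcal M(F)=f$. His theorem does not specify its regularity.

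### 1.2 The regularity threshold

Let $\|\cdot\|$ be the supremum norm. For bounded measurable $F$, put
$$\delta_r(F)=\inf\{\|F-G\|:\ G\text{ is a measurable function of }(\omega_n)_{|n|_\infty\le r}\}.$$
Local functions have $\delta_r=0$ for large $r$. The condition on $\delta_r$ that guarantees an absolutely summable potential is $\sum_r r^{d-1}\delta_r<\infty$. Our first theorem goes beyond this condition, and holds in the full generality of [4].

**Theorem 1.** *Assume (H) and $f_a>0$. If $F$ is a bounded multiplier with $\delta_r(F)=o(r^{-d})$, then $\mathcal M(F)>0$.*

The other results concern the following model, with $d=1$. Let $K(n)>0$, $n\ge1$, satisfy
$$\sum_nK(n)\le1,\qquad K(n)=n^{-1-\alpha+o(1)},\qquad \alpha>0 .$$
Let $\psi,\chi:\Gamma\to\mathbb R$ be such that $\psi(\omega_1)$ and $\chi(\omega_1)$ have all exponential moments. Put
$$\xi_n=e^{\psi(\omega_n)},\qquad X(a,b)=\sum_{a<i\le b}\chi(\omega_i),\qquad w(a,b)=K(b-a)\,\xi_b\,\frac{1+e^{X(a,b)}}2,$$
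and
$$Z_{a,b}=\sum_{k\ge1}\ \sum_{a=t_0<\dots<t_k=b}\ \prod_{i=1}^kw(t_{i-1},t_i),\qquad Z_{a,a}=1,\qquad Z_N=Z_{0,N}.\tag{1}$$
We call the $t_i$ *contacts* and their differences *jumps*.

This is the standard renewal formulation [7] of pinning and wetting models ($\chi=0$) and of the copolymer with adsorption. For periodic walks one first regroups the sites. When $\psi$ is bounded, freeing the endpoint changes $Z_N$ by a polynomial factor and affects none of our results.

**Theorem 2.** *Consider model (1) with $\psi$ and $\chi$ bounded.*

*(a) There is a bounded multiplier $F$ with $\delta_r(F)=O(r^{-1}\log r)$ and $\mathcal M(F)=f$.*

*(b) Suppose that $\chi=0$, $0<\alpha<1$ and $K(n)\asymp n^{-1-\alpha}$. Then there is a bounded multiplier $F$ with $\delta_r(F)=O(1/r)$ and*
$$\|\log Z_N+S_NF-Nf\|=O(\log N).$$
*In particular, $\mathcal M(F)=f$.*

Part (b) applies to the pinning of a lazy random walk on $\mathbb Z$ with $\pm1$ disorder, where $f=0<f_a$ occurs by [1]. Hence **for $d=1$, Theorem 1 is false if $o(1/r)$ is replaced by $O(1/r)$**. We do not claim optimality for $d\ge2$.

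### 1.3 The best bound of a given range

The optimal Morita bound of order $r$ for model (1) is
$$f_r=\inf\{\mathcal M(F):\ F=F(\omega_1,\dots,\omega_r)\text{ integrable},\ \mathbb EF=0\}.$$
Unbounded multipliers are allowed here. Define the critical moment
$$\theta=\max\{\gamma\in[0,1]:\ \mathbb EZ_n^\gamma\le1\text{ for all }n\}.$$
The set on the right is a closed interval, by Jensen's inequality and continuity.

The variable $Z_{a,b}$ depends only on $\omega_{a+1},\dots,\omega_b$, and $Z_{a,c}\ge Z_{a,b}Z_{b,c}$. Therefore
$$f=\sup_n\tfrac1n\mathbb E\log Z_n\ge0,\qquad f_a=\sup_n\tfrac1n\log\mathbb EZ_n .$$
For the same reason, $\theta$ is the largest $\gamma\le1$ for which $\mathbb EZ_n^\gamma$ does not grow exponentially. In particular, $f_a>0$ if and only if $\theta<1$.

**Theorem 3.** *In model (1), suppose that $f=0<f_a$. Then $\frac1{1+\alpha}\le\theta<1$, and*
$$f_r=r^{-\kappa+o(1)}\quad\text{as }r\to\infty,\qquad\text{where}\quad\kappa=\frac{\alpha\theta}{1-\theta}\in[1,\infty).$$
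*If $\psi$ and $\chi$ are bounded, the same holds with the infimum restricted to bounded $F$.*

Since $f_r$ is nonincreasing, it follows that $f_r>0$ for every $r$. So the obstruction of [4] is uniform over all integrable multipliers of a given range.

Now replace $\psi$ by $\psi+h$, and set $h_a=\sup\{h:f_a(h)=0\}$ and $h_c=\sup\{h:f(h)=0\}$.

**Theorem 4.** *Suppose that $-\infty<h_a<h_c$. Then $h\mapsto1/\kappa(h)$ is a continuous, convex, strictly increasing bijection from $(h_a,h_c]$ onto $(0,1]$. In particular, at the quenched critical point,*
$$\theta(h_c)=\frac1{1+\alpha}\qquad\text{and}\qquad f_r=r^{-1+o(1)}.$$

The proof also shows that the finite-volume delocalization criterion of Derrida, Giacomin, Lacoin and Toninelli [6] is sharp: it is satisfied at every $h\in(h_a,h_c)$.

### 1.4 Ideas taken from elsewhere

The second-difference argument in Section 2 is modelled on Zygmund's treatment of smooth functions [15]. Rare stretches come from Bodineau and Giacomin [2]. Lemma 7 is the criterion of [6], used for copolymers in [3].

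The use of stopping times to study a critical moment is inspired by work of Junk [9] and Junk–Lacoin [10] on directed polymers. The identity $\theta(h_c)=1/(1+\alpha)$ is an analogue of the identity $p^*(\beta_c)=1+2/d$ in [10].

The proofs below are self-contained. Constants $c,C>0$ may change from line to line. We write
$$k_n=\min_{m\le n}K(m)=n^{-1-\alpha+o(1)}.$$

## 2. Proof of Theorem 1

Let $\pi=\liminf N^{-d}\log\mathbb Ee^{S_NF}$, which is nonnegative by Jensen's inequality. By (H), $\mathcal M(F)\ge\pi$, so we may assume $\pi=0$. We show that in this case
$$\operatorname{ess\,sup}|S_NF|=o(N^d).\tag{2}$$
This gives $\mathcal M(F)=f_a>0$. In this section $C$ depends only on $d$.

**Step 1: blocks.** Fix $\ell$, tile $\mathbb Z^d$ by the blocks $\Lambda_\ell+\ell z$, and let $B=S_\ell F$. Approximating each term of $B$ by a local function gives functions $B_0,B_1,\dots$ with the following properties:

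* $B_0=B_0^{(\ell)}$ depends only on the block $\Lambda_\ell$, and $\|B-B_0\|\le\varepsilon_\ell\ell^d$, where $\varepsilon_\ell\to0$.
* For $j\ge1$, $B_j$ depends only on the blocks with $|z|_\infty\le2^j$, and $\|B-B_j\|\le\eta_\ell2^{-jd}$, where $\eta_\ell=\ell^{-1}+\sup_{r\ge\ell}r^d\delta_r(F)\to0$.

The first property holds because $\delta_r\to0$ and most sites of $\Lambda_\ell$ are far from its boundary.

**Step 2: an interpolation.** Let $A$ be an event depending on the block $\Lambda_\ell$, with $p=\mathbb P(A)>0$. For $t\in[-p,1]$, let $\mu_t$ be the law under which the blocks are independent and each has density
$$1+t(p^{-1}\mathbf 1_A-1)\ge0$$
with respect to its original law. Put $u(t)=\mu_t(B)$, so that $u(0)=0$.

The relative entropy of one block is at most its $\chi^2$-divergence, which is at most $t^2/p$. The function $S_NF$ is uniformly within $o(N^d)$ of a function of $\omega|_{\Lambda_N}$. The entropy inequality therefore gives
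$$\mu_t(S_NF)\le\lceil N/\ell\rceil^d\,t^2/p+\log\mathbb Ee^{S_NF}+o(N^d).$$
The left side is $(N/\ell)^du(t)+o(N^d)$. Since $\pi=0$, we conclude that
$$u(t)\le t^2/p\qquad(-p\le t\le1).\tag{3}$$

**Step 3: second differences.** If $G$ depends on $m$ blocks, then $t\mapsto\mu_t(G)$ is a polynomial. The $t$-derivative of a block density has $L^1$ norm at most $2$. Hence this polynomial has second derivative at most $4m^2\|G\|$ in absolute value on $[-p,1]$. Its second differences with step $s$ are thus bounded by $4\|G\|\min(1,m^2s^2)$.

Apply this to each term of $B=B_0+\sum_{j\ge0}(B_{j+1}-B_j)$. The term $\mu_t(B_0)$ is affine in $t$, and $\sum_j2^{-jd}\min(1,4^{jd}s^2)\le Cs$. So whenever $0<s\le1$ and $t\pm s\in[-p,1]$,
$$|u(t+s)+u(t-s)-2u(t)|\le C(\varepsilon_\ell\ell^ds^2+\eta_\ell s).\tag{4}$$

Choose $k\ge0$ with $2^{-k}\in(p/2,p]$. By (3), $u(\pm2^{-k})\le2^{-k}$. Combining this with (4) at $t=0$ gives
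$$2^k|u(2^{-k})|\le1+C(\varepsilon_\ell\ell^d+\eta_\ell).$$
For $1\le i\le k$, (4) with $t=s=2^{-i}$ gives
$$|2^{i-1}u(2^{1-i})-2^iu(2^{-i})|\le C(\varepsilon_\ell\ell^d2^{-i}+\eta_\ell).$$
Summing these bounds,
$$|u(1)|\le1+C\varepsilon_\ell\ell^d+C\eta_\ell\big(1+\log(1/p)\big).\tag{5}$$

**Step 4: conclusion.** Fix $m$ and $a$, and suppose that $A'=\{B_0^{(m)}>am^d\}$ has probability $p'>0$. Take $\ell=nm$. Let $A$ be the event that the translate of $A'$ occurs in each of the $n^d$ sub-blocks of $\Lambda_\ell$ of side $m$.

On $A$ we have $S_\ell F\ge(a-\varepsilon_m)\ell^d$, so $u(1)\ge(a-\varepsilon_m)\ell^d$. On the other hand, $\log(1/p)=n^d\log(1/p')$, so (5) gives $|u(1)|=o(\ell^d)$ as $n\to\infty$. Hence $a\le\varepsilon_m$.

The same argument applies to $\{B_0^{(m)}<-am^d\}$. Thus $|S_mF|\le2\varepsilon_mm^d$ almost surely, which is (2). ∎

## 3. A universal bound, and the proof of Theorem 2

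### 3.1 A submultiplicative partition function

Put $\varphi(a,b)=1+e^{X(a,b)}$ and
$$Z^*_{a,b}=\varphi(a,b)+\sum_{a<u\le v\le b}\varphi(a,u)\,\xi_u\,Z_{u,v}\,\varphi(v,b)\ \ge1 .$$
This is a sum over all contact sets $\tau\subset(a,b]$, with $u=\min\tau$ and $v=\max\tau$ when $\tau\neq\emptyset$. We have
$$Z^*_{a,b}\le Z^*_{a,t}Z^*_{t,b}\quad(a\le t\le b),\qquad Z_n\le Z^*_{0,n}\le4k_n^{-2}(1+\xi_n^{-1})Z_n.\tag{6}$$
The first two inequalities hold term by term, since $K\le1$ and $\varphi(u,v)\le\varphi(u,t)\varphi(t,v)$. For the last, compare the weight of $\tau$ in $Z^*_{0,n}$ with that of $\tau\cup\{n\}$ in $Z_n$. The ratio is at most $4k_n^{-2}$ if $n\in\tau$, and at most $4k_n^{-2}\xi_n^{-1}$ otherwise.

**Lemma 5.** *In model (1), $f_r\le f+Cr^{-1}\log r$ for $r\ge2$.*

*Proof.* Let $G=r^{-1}\log Z^*_{0,r}\ge0$ and $N\ge2r$. For each residue $j$ modulo $r$, cut $[0,N]$ at the points congruent to $j$ and apply (6). The geometric mean of these $r$ inequalities gives
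$$Z_Ne^{-S_NG}\le\max_{0\le j<r}Z^*_{0,j}\cdot\max_{0\le j<r}Z^*_{N-j,N}.$$
The right side has expectation bounded in $N$, so $\mathcal M(\mathbb EG-G)\le\mathbb EG$. By (6) and $\mathbb E\log Z_r\le rf$, we have $\mathbb EG\le f+Cr^{-1}\log r$. ∎

### 3.2 Proof of Theorem 2(b)

**Boundary conditions with bounded average cutting cost.** Let $\nu=(1+\alpha)/2<1$. For $a<b$, define
$$W_{a,b}=1+\sum_{k\ge1}\ \sum_{a<t_1<\dots<t_k\le b}(t_1-a)^{-\nu}(b+1-t_k)^{-\nu}\prod_{i<k}K(t_{i+1}-t_i)\prod_{i\le k}\xi_{t_i}.$$
Comparing $\tau$ with $\tau\cup\{N\}$ as above gives
$$\|\log W_{0,N}-\log Z_N\|=O(\log N).\tag{7}$$

For $a<t<b$, both $W_{a,t}W_{t,b}$ and $W_{a,b}$ are sums over $\tau\subset(a,b]$. Let $R_t(\tau)$ be the ratio of the weight of $\tau$ in the former to its weight in the latter. Then $R_t(\emptyset)=1$, and for $\tau=\{t_1<\dots<t_k\}$,
$$R_t(\tau)=\begin{cases}\big(\frac{t_1-a}{t_1-t}\big)^\nu,&t<t_1,\\[3pt] \dfrac{(t+1-t_i)^{-\nu}(t_{i+1}-t)^{-\nu}}{K(t_{i+1}-t_i)},&t_i\le t<t_{i+1},\\[8pt] \big(\frac{b+1-t_k}{t+1-t_k}\big)^\nu,&t\ge t_k.\end{cases}$$
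Since $K(n)\asymp n^{-2\nu}$, we always have $R_t(\tau)\ge c$. Since $\nu<1$,
$$\sum_{j=1}^n(n/j)^\nu\le Cn,\qquad\sum_{j=1}^n\frac{n^{2\nu}}{j^\nu(n+1-j)^\nu}\le Cn .$$
Summing gap by gap, $\sum_{a<t<b}R_t(\tau)\le C(b-a)$ for every $\tau$.

Consequently $W_{a,t}W_{t,b}/W_{a,b}$ is at least $c$ for each $t$, and its average over $t$ is at most $C$. For $b-a\ge2$, put
$$D_{a,b}=\frac1{b-a-1}\sum_{a<t<b}\log\frac{W_{a,t}W_{t,b}}{W_{a,b}}.$$
By Jensen's inequality, $\|D_{a,b}\|\le C$ uniformly in $a$ and $b$.

**Random splitting.** By definition,
$$\log W_{a,b}=-D_{a,b}+\frac1{b-a-1}\sum_{a<t<b}(\log W_{a,t}+\log W_{t,b}).$$
Iterating this identity amounts to cutting $(0,N]$ at the points $1,\dots,N-1$ in uniformly random order. We obtain
$$\log W_{0,N}=\sum_{a=0}^{N-1}\log W_{a,a+1}-\sum_{\substack{0\le a<b\le N\\ b-a\ge2}}p_N(a,b)D_{a,b},\tag{8}$$
where $p_N(a,b)$ is the probability that $(a,b]$ appears as a piece at some stage.

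The piece appears exactly when those of its endpoints that lie in $(0,N)$ are cut before all its interior points. With $n=b-a$, this has probability

* $\frac2{n(n+1)}$ if $0<a<b<N$;
* $\frac1n$ if exactly one of $a=0$ and $b=N$ holds;
* $1$ if both hold.

Define
$$\Phi=\log W_{0,1}-\sum_{n\ge2}\frac{2D_{0,n}}{n(n+1)}.$$
This function is bounded. Since $D_{0,n}$ depends only on $\omega_1,\dots,\omega_n$, we have $\delta_r(\Phi)=O(1/r)$.

The expressions $S_N\Phi$ and (8) differ only in the terms with $a=0$ or $b\ge N$. In each expression the coefficients of those terms sum to $O(\log N)$. Together with (7), this gives
$$\|\log Z_N-S_N\Phi\|=O(\log N).$$
Taking expectations shows that $\mathbb E\Phi=f$. So $F=f-\Phi$ has the required properties. ∎

### 3.3 Proof of Theorem 2(a)

Repeat the random splitting argument with $W=Z^*$. By (6) and the supermultiplicativity of $Z$, estimate (7) still holds, and $0\le D_{a,b}\le C\log(b-a)$. Hence $\delta_r(\Phi)=O(r^{-1}\log r)$ and $\|\log Z_N-S_N\Phi\|=O(\log^2N)$. Again take $F=f-\Phi$. ∎

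## 4. The lower bound in Theorem 3

**Lemma 6.** *Let $\theta<\gamma\le1$. There are $c,C>0$ such that for every $x\ge1$ there is an integer $\ell$ with*
$$1\le\ell\le C\log(2x)\qquad\text{and}\qquad\mathbb P(Z_\ell>x)\ge cx^{-\gamma}.$$

*Proof.* Choose $m$ with $\mathbb EZ_m^\gamma>1$. The variables $Y_i=\log Z_{(i-1)m,im}$ are i.i.d. and have all exponential moments. Put
$$\lambda(t)=\log\mathbb Ee^{tY_1},\qquad a=\lambda'(\gamma),\qquad\varepsilon=\frac{\lambda(\gamma)}{2\gamma}>0.$$
By convexity $a\ge2\varepsilon$, so $b=a-\varepsilon>0$.

Tilt each $Y_i$ by the density $e^{\gamma Y_i-\lambda(\gamma)}$. Under the tilted law its mean is $a$. So for $k\ge k_0$, the event $|\sum_{i\le k}Y_i-ka|<k\varepsilon$ has tilted probability at least $1/2$. Since $\log Z_{km}\ge\sum_{i\le k}Y_i$,
$$\mathbb P(Z_{km}>e^{kb})\ge\tfrac12e^{k\lambda(\gamma)-\gamma k(a+\varepsilon)}=\tfrac12e^{-\gamma kb}.$$
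Take $k=\max(k_0,\lceil b^{-1}\log x\rceil)$ and $\ell=km$. ∎

For the rest of this section, assume $f=0<f_a$, so that $\theta<1$.

### 4.1 Good blocks

Fix $\gamma\in(\theta,1)$ and $s>0$, and choose $c_0>0$ with $\mathbb P(\xi_1\ge c_0)\ge1/2$. For large $r$, put $x=r^s$ and take $\ell$ from Lemma 6.

Consider the blocks $I_j=((2j-1)r,2jr]$, $j\ge1$. Consecutive blocks are separated by $r$ sites. In each block, place $\lfloor r/(\ell+1)\rfloor$ disjoint intervals $[u,u+\ell]$, in the same way for all blocks.

Let $A_j$ be the event that one of these intervals in $I_j$ satisfies $\xi_u\ge c_0$ and $Z_{u,u+\ell}>x$. This event depends only on $\omega|_{I_j}$. By Lemma 6 and independence, $q=\mathbb P(A_j)$ satisfies
$$q\ge1-\exp\big(-r^{1-s\gamma-o(1)}\big).\tag{9}$$

Suppose that $N>2Jr$ and that $A_1,\dots,A_J$ all occur. Restrict (1) to paths that visit one such interval in each of these blocks, reaching it by a single jump, and then jump to $N$. The jumps into the intervals have length at most $3r$. So each block contributes a factor of at least
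$$g=\tfrac12c_0k_{3r}x=r^{s-1-\alpha+o(1)}.$$
We also always have $Z_N\ge w(0,N)$. Therefore
$$\log Z_N\ge J(\log g)\mathbf 1_{A_1\cap\dots\cap A_J}+\log(k_N\xi_N/2).\tag{10}$$

### 4.2 The inequality $\theta\ge1/(1+\alpha)$

Suppose this fails. Choose $\gamma$ and $s$ with $\theta<\gamma<1/(1+\alpha)$ and $1+\alpha<s<1/\gamma$. By (9), $q\to1$ as $r\to\infty$.

Fix $J$ with $J(s-1-\alpha)>1+\alpha$, and let $N=2Jr+1$. By (10),
$$\mathbb E\log Z_N\ge\big(J(s-1-\alpha)-(1+\alpha)-o(1)\big)\log r,$$
which is positive for large $r$. This contradicts $f=0$.

### 4.3 Two laws that a multiplier of range $r$ cannot both penalize

Now let $\gamma\in(\theta,1)$ and $s>\alpha/(1-\gamma)$. By Section 4.2, $s\gamma>1$. So (9) gives
$$q\ge r^{1-s\gamma-o(1)},\qquad qg\ge r^{s(1-\gamma)-\alpha-o(1)}\to\infty.\tag{11}$$

Let $F=F(\omega_1,\dots,\omega_r)$ be any multiplier, and put $J=\lfloor(N-1)/(2r)\rfloor$. Write $\mathbb E_1$ for expectation conditioned on $\bigcap_{j\le J}A_j$, and $\mathbb E_0$ for expectation conditioned on $\bigcap_{j\le J}A_j^c$. If $q=1$, omit all terms involving $\mathbb E_0$.

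A window of $r$ consecutive sites meets at most one block. On such a window, the mixture of the two conditioned laws with weights $q$ and $1-q$ is exactly $\mathbb P$. Hence
$$q\,\mathbb E_1S_NF+(1-q)\,\mathbb E_0S_NF=0.\tag{12}$$
By Jensen's inequality,
$$\log\mathbb E[Z_Ne^{S_NF}]\ge J\log q+\mathbb E_1[\log Z_N+S_NF],$$
$$\log\mathbb E[Z_Ne^{S_NF}]\ge J\log(1-q)+\mathbb E_0[\log Z_N+S_NF].$$
Average these inequalities with weights $q$ and $1-q$. Use (10), (12) and $(1-q)\log(1-q)\ge-q$, and note that the conditioning does not affect $\xi_N$. This gives
$$\log\mathbb E[Z_Ne^{S_NF}]\ge Jq\big(\log(qg)-1\big)-O(\log N).$$
The right side does not depend on $F$. Letting $N\to\infty$ and using (11),
$$f_r\ge\frac{q(\log(qg)-1)}{2r}\ge r^{-s\gamma-o(1)}.$$
The product $s\gamma$ can be taken arbitrarily close to $\kappa$. Therefore $f_r\ge r^{-\kappa-o(1)}$. ∎

## 5. Sharpness of the fractional moment criterion

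For $\gamma\in(0,1]$ and $L\ge1$, put
$$\rho_L(\gamma)=\sum_{0\le a<L}\ \sum_{b\ge L}\mathbb EZ_a^\gamma\ \mathbb E\,w(a,b)^\gamma.$$
Let $Z^{(R)}_{a,b}$ be the sum (1) restricted to paths whose jumps are all at most $R$, and let $Z_n^{(R)}=Z^{(R)}_{0,n}$.

**Lemma 7** (after [6]). *If $\rho_L(\gamma)<1$, then $f=0$. If moreover $\rho_L(\gamma)\le\frac12$ and $\gamma\le\theta$, then for all $R\ge L$ and $D\ge0$,*
$$\sum_{n\ge0}\mathbb EZ_n^\gamma\le2L,\qquad\sum_{n\ge D}\mathbb E\big(Z_n^{(R)}\big)^\gamma\le4L\,2^{-D/(2R)}.\tag{13}$$

*Proof.* Given a path, let $v_0=0$, and let $v_{i+1}$ be its first contact at or after $v_i+L$, as long as there is one. This cuts the path into some number $k$ of segments and a remainder of length less than $L$.

The segments from $v$ to $b$ have total weight $\sum_{v\le a<v+L}Z_{v,a}w(a,b)$. Factors attached to disjoint intervals are independent. Using $(\sum x_i)^\gamma\le\sum x_i^\gamma$, we see that the paths with $k$ segments contribute at most
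$$\rho_L(\gamma)^k\sum_{n<L}\mathbb EZ_n^\gamma$$
to $\sum_n\mathbb EZ_n^\gamma$. If $\rho_L(\gamma)<1$, the series therefore converges, and $f=0$ by Jensen's inequality.

If $\gamma\le\theta$, then $\sum_{n<L}\mathbb EZ_n^\gamma\le L$, which gives the first bound in (13). If all jumps are at most $R$, then each segment and the remainder have length less than $2R$. A path of length at least $D$ then has $k>D/(2R)-1$, which gives the second bound. ∎

The definition of $\theta$ provides only the bound $\mathbb EZ_n^\gamma\le1$. The next proposition upgrades this to the criterion of Lemma 7.

**Proposition 8.** *Suppose that $\frac1{1+\alpha}<\theta<1$. For every $\gamma<\theta$ sufficiently close to $\theta$, there is $L$ with $\rho_L(\gamma)\le\frac12$.*

*Proof.* **Step 1: single jumps.** For every $n$,
$$1\ge\mathbb EZ_n^\theta\ge(K(n)/2)^\theta\ \mathbb Ee^{\theta(\psi+\chi)}\,(\mathbb Ee^{\theta\chi})^{n-1}.$$
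Hence $\mathbb Ee^{\theta\chi}\le1$. By strict convexity, for $0<\gamma<\theta$,
$$\text{either }\chi=0\text{ a.s.,}\quad\text{or}\quad\mathbb Ee^{\gamma\chi}<1.\tag{14}$$
In both cases, $\mathbb E\,w(0,n)^\gamma\le CK(n)^\gamma$.

**Step 2: a maximal inequality.** For $x\ge1$, let $\sigma_x=\inf\{n:Z_n>x\}$. We claim that
$$\mathbb P(\sigma_x<\infty)\le x^{-\theta}.\tag{15}$$
The time $\sigma_x$ is a stopping time for the disorder. Restart the partition function at this time, and repeat $k$ times. By independence and supermultiplicativity,
$$\mathbb P(\sigma_x\le m)^k\le\mathbb P\Big(\max_{1\le n\le km}Z_n>x^k\Big)\le km\,x^{-k\theta}.$$
Take $k$-th roots, let $k\to\infty$, and then let $m\to\infty$.

**Step 3: occupation before $\sigma_x$.** We claim that for $0<\varepsilon<1-\theta$,
$$\sum_{n\ge0}\mathbb E\big[Z_n^{\theta+\varepsilon};\,n<\sigma_x\big]\le C_\varepsilon x^\varepsilon.\tag{16}$$
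Let $0<y\le x$. Apply Lemma 6 with exponent $\theta+\varepsilon/3$ and level $x/y$, and let $\ell$ be the resulting length.

The events $\{n<\sigma_x,\ Z_n>y\}$ and $\{Z_{n,n+\ell}>x/y\}$ are independent. Together they imply $n<\sigma_x\le n+\ell$. Summing over $n$ gives
$$c\,(y/x)^{\theta+\varepsilon/3}\sum_n\mathbb P(n<\sigma_x,\ Z_n>y)\le\ell\,\mathbb P(\sigma_x<\infty).$$
Since $\ell\le C(x/y)^{\varepsilon/3}$, (15) yields
$$\sum_n\mathbb P(n<\sigma_x,\ Z_n>y)\le C(x/y)^{\theta+2\varepsilon/3}x^{-\theta}.$$
On $\{n<\sigma_x\}$ we have $Z_n\le x$. Integrating against $(\theta+\varepsilon)y^{\theta+\varepsilon-1}\,dy$ over $(0,x]$ proves (16).

**Step 4: moments just below $\theta$.** Let $\gamma=\theta-\eta$, with $\eta>0$ small. For an integer $m\ge1$, put $x=m^{1/\eta}$ and $y=m^{-1/\gamma}$. By Hölder's inequality and (15),
$$\mathbb E[Z_n^\gamma;\,\sigma_x<\infty]\le(\mathbb EZ_n^\theta)^{\gamma/\theta}\,\mathbb P(\sigma_x<\infty)^{\eta/\theta}\le1/m.$$
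On $\{\sigma_x=\infty\}$, use
$$Z_n^\gamma\le y^\gamma+y^{-\eta-\eta^2}Z_n^{\theta+\eta^2}$$
together with (16) for $\varepsilon=\eta^2$. Altogether,
$$\sum_{n<m}\mathbb EZ_n^\gamma\le C_\eta\,m^{e(\eta)},\qquad\text{where }e(\eta)=\eta+\frac{\eta+\eta^2}{\theta-\eta}.\tag{17}$$
Note that $e(\eta)\to0$ as $\eta\downarrow0$.

**Step 5: averaging over $L$.** Fix $\zeta\in(0,1)$ with $1+\zeta<(1+\alpha)\theta$. Take $\eta$ small enough that $1+\zeta<(1+\alpha)\gamma$ and $e(\eta)<\zeta$.

By Step 1, $\sum_{n\ge j}\mathbb E\,w(0,n)^\gamma\le Cj^{-\zeta}$. Therefore (17) gives
$$\sum_{L=1}^m\rho_L(\gamma)\le C\sum_{a<m}\mathbb EZ_a^\gamma\ \sum_{j=1}^mj^{-\zeta}\le Cm^{1-\zeta+e(\eta)}=o(m).$$
So $\rho_L(\gamma)\le\frac12$ for some $L$. ∎

## 6. The upper bound in Theorem 3

If $\theta=1/(1+\alpha)$, then $\kappa=1$ and Lemma 5 gives the upper bound.

Suppose then that $\theta>1/(1+\alpha)$. Take $\gamma$ and $L$ from Proposition 8, and fix $0<s<\alpha/(1-\gamma)$. For large $r$, put
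$$x=r^s,\qquad R=\lfloor r/\log^2r\rfloor,\qquad D=r-R.$$
Define a penalty $G=G_1+G_2+G_3\ge0$ by
$$G_1=\max_{0\le n<D}\log_+\frac{Z_n}x,\qquad G_2=\max_{D\le n<r}\log_+\big(4RZ_n^{(R)}\big),\qquad G_3=\max_{R\le n\le2R}X(0,n)_+.$$
It depends only on $\omega_1,\dots,\omega_r$.

**The mean of the penalty.** Use $\log_+z\le z^\gamma/\gamma$ and bound the maxima by sums. By (13),
$$\mathbb EG_1\le Cx^{-\gamma},\qquad\mathbb EG_2\le CR^\gamma2^{-D/(2R)}.$$
By (14), $\mathbb EG_3\le Ce^{-cR}$. The last two bounds decay faster than any power of $r$, so
$$\mathbb EG\le Cr^{-s\gamma}.\tag{18}$$

**The effect of the penalty.** We claim that for large $r$,
$$\sup_N\mathbb E\big[Z_Ne^{-S_NG}\big]\le2x.\tag{19}$$

Cut each path into pieces as follows. A piece starting at a contact $v$ ends as soon as one of two things happens:

1. it completes a jump longer than $R$ (*type 1*);
2. it reaches a contact $b\ge v+D$ using only jumps of length at most $R$ (*type 2*).

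At the end there is a remainder, possibly empty, of length less than $D$. Assign to a piece from $v$ to $b$ the factor $\exp(-\sum_{v\le n<b}G\circ T^n)$, and do the same for the remainder. These factors multiply to $e^{-S_NG}$.

*Type 1.* Consider the pieces starting at $v$ whose last jump goes from $a$ to $b$, so that $a-v<D$ and $b-a>R$. Their total weight is at most $Z_{v,a}w(a,b)$. By the definition of $G_1$,
$$Z_{v,a}e^{-G_1\circ T^v}\le\min(Z_{v,a},x).$$
Partitioning $(a,b]$ into intervals with lengths in $[R,2R]$ shows that
$$X(a,b)_+\le\sum_{a\le n<b}G_3\circ T^n.$$
So the penalized weight is at most $\min(Z_{v,a},x)K(b-a)\xi_b$.

*Type 2.* Here $D\le b-v<r$, so there are at most $R$ possible values of $b$. For each of them, the penalized weight is at most $Z^{(R)}_{v,b}e^{-G_2\circ T^v}\le1/(4R)$.

*Remainder.* Its penalized weight is at most $x$, by the definition of $G_1$ and because $x\ge1$.

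Each of these upper bounds depends only on the disorder inside the corresponding piece. For fixed endpoints they are therefore independent. Taking expectations and summing over the endpoints, we get
$$\mathbb E[Z_Ne^{-S_NG}]\le x\sum_{k\ge0}\varrho^k,\qquad\varrho=\frac14+\mathbb E\xi_1\sum_{a\ge0}\mathbb E\min(Z_a,x)\sum_{n>R}K(n).$$
Since $\min(z,x)\le x^{1-\gamma}z^\gamma$, (13) gives
$$\varrho\le\tfrac14+r^{s(1-\gamma)-\alpha+o(1)},$$
which is at most $\frac12$ for large $r$. This proves (19).

**Conclusion.** The function $F=\mathbb EG-G$ is a multiplier of range $r$. By (18) and (19),
$$f_r\le\mathcal M(F)\le\mathbb EG\le Cr^{-s\gamma}.$$
The product $s\gamma$ can be taken arbitrarily close to $\kappa$, so $f_r\le r^{-\kappa+o(1)}$.

If $\psi$ and $\chi$ are bounded, then this multiplier and the one in Lemma 5 are bounded. Together with Section 4, this proves Theorem 3. ∎

## 7. Proof of Theorem 4

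The function $f(h)$ is nondecreasing, $1$-Lipschitz and positive for large $h$. So $h_c$ is finite, and $f=0<f_a$ on $(h_a,h_c]$.

**The critical value.** By Theorem 3, $\frac1{1+\alpha}\le\theta(h_c)<1$. Suppose the first inequality is strict. Then Proposition 8 gives $\gamma$ and $L$ with $\rho_L(\gamma)\le\frac12$ at $h_c$.

Increasing $h$ by $t>0$ multiplies $\rho_L(\gamma)$ by at most $e^{\gamma Lt}$. By Lemma 7, $f(h_c+t)=0$ for small $t>0$, contradicting the definition of $h_c$. Hence $\theta(h_c)=1/(1+\alpha)$.

**Convexity and continuity.** By Hölder's inequality, for $\lambda\in[0,1]$,
$$Z_n(\lambda h_0+(1-\lambda)h_1)\le Z_n(h_0)^\lambda Z_n(h_1)^{1-\lambda}.$$
A second application of Hölder's inequality shows that the closed set
$$\{(h,u):\ u\ge1,\ \mathbb E[Z_n(h)^{1/u}]\le1\text{ for all }n\}$$
is convex.

This set is the epigraph of $1/\theta$. So $1/\theta$ is convex and lower semicontinuous. It is finite on $(-\infty,h_c]$, and hence continuous there. It equals $1$ exactly on $(-\infty,h_a]$ and is larger elsewhere. By convexity it is strictly increasing on $[h_a,h_c]$, where it goes from $1$ to $1+\alpha$.

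Since $1/\kappa=(1/\theta-1)/\alpha$, the theorem follows. ∎

In particular, $\frac1{1+\alpha}<\theta(h)<1$ for every $h\in(h_a,h_c)$. By Proposition 8, the criterion of [6] holds throughout that interval, as claimed in Section 1.3.
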